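\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\vec{\mathbf S}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Scattering of non-radial solutions to the wave equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Luo and Shen proved that radial finite-energy solutions of the defocusing wave equation with a repulsive Coulomb potential scatter. In dimension three their range of exponents is $3<p\le5$. We remove the radial assumption for $13/3<p\le 5$. This covers the energy-critical power and an interval of energy sub-critical powers, with no hypothesis other than finite energy. For radial data we extend the range to $p>17/6$, which includes the conformal power $p=3$. The proof combines an interaction Morawetz estimate for the wave equation, pointwise bounds for the Coulomb propagator and an averaged double Duhamel argument.
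\end{abstract}

\section{Introduction}

We study real-valued solutions of the defocusing Coulomb wave equation
\begin{equation}\label{eq}
\partial_t^2u-\Delta u+\frac{u}{|x|}+|u|^{p-1}u=0,\qquad (t,x)\in\Rm\times\Rm^3.
\end{equation}
Put $\bH=-\Delta+1/|x|$. A solution of $\partial_t^2\phi+\bH\phi=0$ is called a free Coulomb wave.

\subsection{Background}

\paragraph{The Coulomb operator} The operator $\bH$ is self-adjoint and nonnegative, and its spectrum is purely absolutely continuous. Hostler and Pratt \cite{HP,Hos} found its Green function in closed form.

\paragraph{Schr\"odinger equation} Mizutani \cite{Miz} proved Strichartz estimates for $e^{it\bH}$, and Black, Toprak, Vergara and Zou \cite{BTVZ} proved the dispersive estimate for radial data. Gao, Jia and Zhang \cite{GJZ} used Hostler's formula to obtain sharp dispersive estimates for the attractive potential.

\paragraph{Wave equation} The closest earlier work is that of Li, Luo and Shen \cite{LLS}. For $3\le d\le5$ and $1+\frac4{d-1}<p\le1+\frac4{d-2}$ they proved that \emph{radial} finite-energy solutions of the $d$-dimensional version of \eqref{eq} scatter to free Coulomb waves. For $d=p=3$ they required a weighted energy to be finite as well. Their proof rests on radial Strichartz estimates with sub-critical scaling, and they showed that such estimates fail for non-radial data.

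Without the potential, the quintic equation scatters with space-time bounds depending only on the energy; see \cite{BG}. For $3<p<5$, scattering of non-radial solutions is known under extra assumptions, such as a weighted energy bound \cite{Shen} or an a priori bound in a critical norm \cite{DLMM}. Scattering under finite energy alone is recorded as open in \cite{LLS}.

\subsection{Goal of this paper}

We want to dispense with radial symmetry in \eqref{eq}. For $p<5$ the energy does not control any scale-invariant norm, so we do not try to bound a global Strichartz norm. Instead we show that radiation emitted by the nonlinear term in the past is almost orthogonal to radiation emitted in the future. There are three ingredients.
\begin{itemize}
\item An interaction Morawetz estimate, which gains a factor $R^{-1/3}$ over the trivial bound on the time interval $[R,2R]$. The method comes from the Schr\"odinger equation \cite{CKSTT1,PV}; compare also the determinant estimates of Serre \cite{Serre}. The energy-momentum tensor of a wave is not positive. We show that the Coulomb energy makes it almost positive after averaging at scale $R^{2/3}$.
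\item Pointwise bounds for the propagator near the light cone, derived from the Hostler--Pratt formula.
\item The double Duhamel argument \cite{CKSTT2,Tao}, averaged over the time that separates past from future. We localize it in direction with vector fields modelled on Graf's propagation observables \cite{Graf}.
\end{itemize}

\subsection{Notations}

We write $V=1/|x|$, $\Box=\partial_t^2-\Delta$, $\partial=(\partial_t,\nabla)$, $\vec u=(u,u_t)$ and
\[
F=|u|^{p-1}u,\qquad G=\frac{|u|^{p+1}}{p+1},\qquad e=\frac12\left(u_t^2+|\nabla u|^2+Vu^2\right)+G.
\]
The energy is $E=\int e\dd x$. The space $\mathcal H^1$ has norm $\|f\|_{\mathcal H^1}^2=\int(|\nabla f|^2+Vf^2)\dd x$, and $\mathcal H^{-1}$ is its dual. Free Coulomb waves define a unitary group $\bS(t)$ on $\cE=\mathcal H^1\times L^2$. A norm without a subscript is that of $\cE$. For $\vec\psi=(\psi_0,\psi_1)\in\cE$ and $t\ge1$ we put $A(t)=\{x:t/2\le|x|\le2t\}$ and
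\[
\bB\vec\psi=\nabla\psi_0+\frac xt\psi_1,\qquad \gamma(t;\vec\psi)^2=\int_{A(t)}\Big(|\bB\vec\psi|^2+\frac{\psi_0^2}{t}\Big)\dd x .
\]

\paragraph{Cut-offs and averages} Fix $0\le\zeta\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\zeta(s/2^j)=1$ for $s>0$. Sums over $R,R',\alpha,\xi$ run over powers of two. Fix a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$, and let
\[
\bM_Rf=\frac1R\int f(T)\,\Theta'(T/R)\dd T.
\]
We say that $f\to0$ \emph{in the mean} if $\bM_R\|f\|^2\to0$ as $R\to\infty$. This holds whenever $\int_1^\infty\|f\|^2\dd t/t<\infty$.

\paragraph{Implicit constants} Unless stated otherwise, the constants in $\lesssim$ may depend on $p$, on $E$ and on fixed cut-off functions.

\subsection{Main results}

\begin{theorem}[Non-radial scattering]\label{main}
Let $13/3<p\le5$ and $(u_0,u_1)\in(\mathcal H^1\cap L^{p+1})(\Rm^3)\times L^2(\Rm^3)$. Let $u$ be the global solution of \eqref{eq} with these data. Then there are free Coulomb waves $u^\pm$ with $\|\vec u^{\,\pm}\|^2=2E$ such that
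\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|\vec u(t)-\vec u^{\,\pm}(t)\|_{\mathcal H^1\times L^2}=0.
\end{equation}
\end{theorem}

The hypothesis on the data says exactly that $E<\infty$.

\begin{theorem}[Radial scattering at and below the conformal power]\label{rad}
Let $17/6<p\le3$ and let $(u_0,u_1)\in\mathcal H^1\times L^2$ be radial. Then the solution of \eqref{eq} is global and the conclusion of Theorem \ref{main} holds.
\end{theorem}

Together with \cite{LLS}, this gives radial scattering in $\Rm^3$ for all $17/6<p\le5$.

\begin{remark}
One would like to remove the radial assumption on the whole interval $3<p\le5$. We fall short of this: the non-radial problem for $3<p\le13/3$ remains open, and we do not treat dimensions four and five. We do not claim that $13/3$ or $17/6$ is sharp. The first number comes from the exponent $2/3$ in Proposition \ref{IM}.
\end{remark}

\subsection{The structure of this work}

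Section 2 recalls the well-posedness theory and proves the flux and Morawetz estimates. Section 3 proves the interaction Morawetz estimate, and Section 4 the kernel bounds. Section 5 gives a scattering criterion, which is verified in Section 6. By time reversal we only consider $t\to+\infty$.

\section{Well-posedness and Morawetz estimates}

\subsection{Well-posedness}

Let $3\le p\le5$. By \cite[Section 2.1]{LLS}, finite-energy data give a unique global solution with $\vec u\in C(\Rm;\cE)$, $F\in L^1_{\rm loc}L^2$ and conserved energy. The proof there bounds $\|F\|_{L^1L^2}$ on intervals of unit length in terms of $E$ alone; for $p=5$ it uses the space-time bound for the quintic equation without potential. Hardy's inequality bounds $Vu$ in $L^\infty L^2$. The Strichartz estimates for $\Box$ \cite{GV} therefore give
\begin{equation}\label{str}
\|u\|_{L^5L^{10}([t,t+1]\times\Rm^3)}+\|u\|_{L^4L^{12}([t,t+1]\times\Rm^3)}\lesssim1,\qquad t\in\Rm.
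\end{equation}

Radial functions satisfy \cite[Section 7.1]{LLS}
\begin{equation}\label{radsob}
|f(x)|\lesssim|x|^{-3/4}\|f\|_{\mathcal H^1},\qquad \|f\|_{L^r}\lesssim\|f\|_{\mathcal H^1}\quad(10/3\le r\le6).
\end{equation}
For $17/6<p\le3$ the map $u\mapsto F$ is thus Lipschitz from bounded sets of radial $\mathcal H^1$ functions to $L^2$. A contraction argument and energy conservation give a global solution with $\vec u\in C(\Rm;\cE)$ in Theorem \ref{rad}.

We use finite speed of propagation freely, both for solutions and for their energy. It implies that the energy in $\{|x|\ge(1+\varepsilon)t\}$ tends to zero for each $\varepsilon>0$. For free Coulomb waves the energy in $\{|x|\le(1-\varepsilon)t\}$ also tends to zero \cite[Section 3.2]{LLS}.

\subsection{Energy flux and multiplier identities}

Suppose that $\vec u\in C(\Rm;\cE)$ and $(\Box+V)u=f\in L^1_{\rm loc}L^2$. Write $u_k=\partial_{x_k}u$ and
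\[
\mathcal L_0=\tfrac12(u_t^2-|\nabla u|^2-Vu^2)=\tfrac14\Box(u^2)-\tfrac12uf.
\]
Then
\begin{equation}\label{laws}
\begin{aligned}
\partial_t(u_t^2-\mathcal L_0)&=\nabla\cdot(u_t\nabla u)+fu_t,\\
\partial_t(u_tu_k)&=\nabla\cdot(u_k\nabla u)+\partial_k\mathcal L_0+\tfrac12(\partial_kV)u^2+fu_k
\end{aligned}
\end{equation}
in the sense of distributions. This follows by mollification, since $\Box u=f-Vu\in L^1_{\rm loc}L^2$.

\begin{lemma}[Energy flux]\label{flux}
Let $u$ solve \eqref{eq}. For $x_0\in\Rm^3$ and $0\le h\in L^1(\Rm)$,
\[
\iint h(t\pm|x-x_0|)\left(\tfrac12Vu^2+G\right)\dd x\dd t\le E\|h\|_{L^1}.
\]
\end{lemma}
\begin{proof}
We may assume that $h$ is smooth. Let $h_1(s)=\int_{-\infty}^sh$ and $r=|x-x_0|$. The derivative of $\int h_1(t\pm r)e\dd x$ is $\int h(t\pm r)(e\mp u_t\partial_ru)\dd x$, and $e\mp u_t\partial_ru\ge\frac12Vu^2+G$. Integrate in time.
\end{proof}

Let $\fa(t,x)$ be smooth with $|\partial^j\fa|\lesssim|x|^{1-j}$ for $1\le j\le4$. Put
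\[
\fb=\Box\fa,\qquad \bX=\fa_t\partial_t-\nabla\fa\cdot\nabla+\tfrac12\fb .
\]
The operator $\bX$ is formally skew-adjoint in space-time. Define two symmetric forms, whose arguments are elements of $\cE$:
\begin{align*}
\cQ(t;\vec u,\vec\phi)&=\int\Big[\fa_t(u_t\phi_t+\nabla u\cdot\nabla\phi+Vu\phi)-\nabla\fa\cdot(u_t\nabla\phi+\phi_t\nabla u)\\
&\hspace{4cm}+\tfrac12\fb(u_t\phi+u\phi_t)-\tfrac12\fb_tu\phi\Big]\dd x,\\
\cR(t;\vec u,\vec\phi)&=\int\Big[2\mathfrak h(u,\phi)+\Big(\frac{x\cdot\nabla\fa}{|x|^3}-\frac12\Box\fb\Big)u\phi\Big]\dd x,
\end{align*}
where
\[
\mathfrak h(u,\phi)=\fa_{tt}u_t\phi_t-\nabla\fa_t\cdot(u_t\nabla\phi+\phi_t\nabla u)+\sum_{j,k}\fa_{jk}u_j\phi_k.
\]
By Hardy's inequality, $\cQ$ is bounded on $\cE\times\cE$. If $\fa=t\chi(x/t)$, a direct computation gives
\begin{equation}\label{hess}
\mathfrak h(u,\phi)=t^{-1}(\nabla^2\chi)(x/t)\,\bB\vec u\cdot\bB\vec\phi.
\end{equation}

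\begin{lemma}\label{identity}
If $(\Box+V)u=f_1$ and $(\Box+V)\phi=f_2$ in the class above, then
\[
\frac{\rm d}{{\rm d}t}\cQ(t;\vec u,\vec\phi)=\int(f_1\bX\phi+f_2\bX u)\dd x+\cR(t;\vec u,\vec\phi).
\]
\end{lemma}
\begin{proof}
By polarization we may take $\phi=u$ and $f_1=f_2=f$. Multiply the identities \eqref{laws} by $\fa_t$ and $-\fa_k$, sum and integrate. We find that the derivative of $\int[\fa_t(u_t^2-\mathcal L_0)-u_t\nabla\fa\cdot\nabla u]\dd x$ equals
\[
\int\Big[\mathfrak h(u,u)-\fb\mathcal L_0+\frac{x\cdot\nabla\fa}{2|x|^3}u^2+f(\fa_tu_t-\nabla\fa\cdot\nabla u)\Big]\dd x .
\]
Insert $\mathcal L_0=\frac14\Box(u^2)-\frac12uf$ and use
\[
\int\fb\,\Box(u^2)=\frac{\rm d}{{\rm d}t}\int(2\fb uu_t-\fb_tu^2)+\int(\Box\fb)u^2. \qedhere
\]
\end{proof}

The next estimates are of the type due to Morawetz \cite{Mor} and Nakanishi \cite{Nak}; see also \cite[Chapter 3]{LLS}.

\begin{lemma}[Morawetz estimates]\label{mor}
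Let $u$ solve \eqref{eq}, or let $u$ be a free Coulomb wave, in which case $G$ is replaced by $0$. For $0<c<1$, with constants independent of $E$,
\[
\iint\Big(\frac{u^2}{|x|^2}+\frac G{|x|}\Big)\dd x\dd t+\int_1^\infty\gamma(t;\vec u)^2\frac{{\rm d}t}t+\int_1^\infty\int_{|x|\le ct}e\dd x\frac{{\rm d}t}{t}\lesssim_cE.
\]
\end{lemma}
\begin{proof}
Lemma \ref{identity} gives
\[
\frac{\rm d}{{\rm d}t}\Big(\cQ(t;\vec u,\vec u)+2\int\fa_tG\dd x\Big)=\cR(t;\vec u,\vec u)-(p-1)\int\fb\,G\dd x,
\]
and the quantity in brackets is $O(E)$.

First take $\fa=(\varepsilon^2+|x|^2)^{1/2}$. Then $\mathfrak h(u,u)\ge0$, $\fb\le-2/\fa$ and $\Box\fb=\Delta^2\fa\le0$. Letting $\varepsilon\to0$ bounds the first integral.

Next take $\fa=(t^2+|x|^2)^{1/2}$ for $t\ge1$. Then $\fb\le0$, $x\cdot\nabla\fa\ge0$ and $|\Box\fb|\lesssim|x|^{-2}$. By \eqref{hess}, $\mathfrak h(u,u)$ is nonnegative everywhere and is $\gtrsim|\bB\vec u|^2/t$ for $|x|\le2t$. Hence $\int_1^\infty\int_{|x|\le2t}|\bB\vec u|^2\dd x\dd t/t\lesssim E$, which bounds the second integral.

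Finally let $c<c'<1$, and let $\chi\ge0$ be a cut-off equal to $1$ on $|y|\le c$ and supported in $|y|<c'$. Multiply
\[
u_t^2-|\nabla u|^2=\tfrac12\Box(u^2)+Vu^2+(p+1)G
\]
by $\chi(x/t)/t$ and integrate over $1\le t\le T$. The right side contributes $O(E)$, by the first estimate and Hardy's inequality. On the support we have $|\nabla u|\le c'|u_t|+|\bB\vec u|$, so
\[
u_t^2+|\nabla u|^2\le C(u_t^2-|\nabla u|^2)+C'|\bB\vec u|^2.
\]
This bounds the third integral.
\end{proof}

\section{An interaction Morawetz estimate}

Put
\[
H(t)=\int_{|x|\le2t}\left(|u|^3e^{1/2}+u^6\right)\dd x.
\]
Sobolev's inequality gives $H(t)\lesssim1$. On average we can do better.

\begin{proposition}\label{IM}
Let $3\le p\le5$ and let $u$ be a finite-energy solution of \eqref{eq}. Then
\[
\int_R^{2R}H(t)\dd t\lesssim R^{2/3},\qquad R\ge1.
\]
\end{proposition}
\begin{proof}
Multiply the data by a cut-off $\chi(x/R)$, where $\chi=1$ on $|x|\le10$. This does not change $H$ on $[R,2R]$, and by Hardy's inequality the new energy is $O(E)$. For $|t|\lesssim R$ the solution is now supported in $|x|\lesssim R$, so
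\begin{equation}\label{mass}
u^2\lesssim Re.
\end{equation}

\emph{Step 1: a one-dimensional estimate.} Let $L=R^{2/3}$ and $k\in\{1,2,3\}$. Fix $0\le\varrho\in C_c^\infty(\Rm^2)$ with $\varrho\ge1$ on $[-5,5]^2$, and define
\[
\overline f(t,r)=L^{-2}\iint\varrho\Big(\frac{t-t'}L,\frac{r-x_k}L\Big)f(t',x)\dd x\dd t'.
\]
Put
\[
\mathcal L=\mathcal L_0-G=\tfrac14\Box(u^2)+\tfrac{p-1}{2}G,\qquad j=-u_tu_k,\qquad\sigma=u_k^2+\mathcal L.
\]
Then $e=u_t^2-\mathcal L$, and \eqref{laws} gives
\[
\partial_t\overline e+\partial_r\overline j=0,\qquad\partial_t\overline j+\partial_r\overline\sigma=-\tfrac12\overline{(\partial_kV)u^2}.
\]
The functional $\iint\operatorname{sgn}(r-r')\,\overline j(t,r)\,\overline e(t,r')\dd r\dd r'$ is bounded. Its derivative is
\[
2\int(\overline e\,\overline\sigma-\overline j^{\,2})\dd r+O\Big(\int\overline{|x|^{-2}u^2}\dd r\Big).
\]
By Lemma \ref{mor},
\begin{equation}\label{det}
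\int_R^{3R}\int(\overline e\,\overline\sigma-\overline j^{\,2})\dd r\dd t\lesssim1.
\end{equation}

Where $\overline e>0$, let $v=\overline j/\overline e\in[-1,1]$. Treating $v$ as a constant under the bar, we have
\[
\overline e\,\overline\sigma-\overline j^{\,2}=\overline e\,(\overline\sigma-2v\overline j+v^2\overline e)=\overline e\left(\overline{(u_k+vu_t)^2}+(1-v^2)\overline{\mathcal L}\right).
\]
Move $\Box$ onto $\varrho$ and use \eqref{mass}. This gives $|\overline{\Box(u^2)}|\lesssim RL^{-3}=R^{-1}$. Since $G\ge0$, we get $\overline{\mathcal L}\ge-CR^{-1}$. As $\int\overline e\dd r\lesssim1$, estimate \eqref{det} yields
\begin{equation}\label{var}
\int_R^{3R}\int\overline e\;\min_{v\in\Rm}\overline{(u_k+vu_t)^2}\dd r\dd t\lesssim1.
\end{equation}

\emph{Step 2: localization to cubes.} Cover $[R,2R]\times\Rm^3$ by a grid of cubes $Q=I\times B$ of side $L$, with $I\subset[R,3R]$. Let
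\[
E_Q=\sup_{t\in I}\int_{3B}e\dd x,\qquad \Delta_{Q,k}=\min_{v\in\Rm}\iint_{I\times3B}(u_k+vu_t)^2\dd x\dd t.
\]
By finite speed of propagation, $LE_Q\le\iint_{I\times5B}e$. In particular the sum of $E_Q$ over the cubes with a given $I$ is $O(1)$.

Consider all the cubes that have a given projection $S$ to the $(t,x_k)$-plane. On $S$ we have
\[
\overline e\ge L^{-1}\max_QE_Q,\qquad\min_v\overline{(u_k+vu_t)^2}\gtrsim L^{-2}\sum_Q\Delta_{Q,k}.
\]
The square $S$ has area $L^2$, so \eqref{var} gives
\begin{equation}\label{cubes}
\sum_QE_Q\Delta_{Q,k}\lesssim L,\qquad k=1,2,3.
\end{equation}

\emph{Step 3: Sobolev's inequality.} Let $v_Q\in\Rm^3$ be the vector of the three minimizers. Choose an orthonormal basis $n_1,n_2,n_3$ with $n_1,n_2\perp v_Q$. Then $|n_i\cdot\nabla u|\le|\nabla u+v_Qu_t|$ for $i=1,2$.

Rescaling each coordinate in Sobolev's inequality gives $\|f\|_{L^6}^3\lesssim\prod_{i=1}^3\|n_i\cdot\nabla f\|_{L^2}$. Apply this to $u(t)$ times a cut-off equal to $1$ on $B$ and supported in $3B$. By \eqref{mass}, and since $R\le L^2$, for $t\in I$ we obtain
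\[
\|u(t)\|_{L^6(B)}^3\lesssim E_Q^{1/2}\Big(\int_{3B}|\nabla u+v_Qu_t|^2\dd x+\frac R{L^2}E_Q\Big).
\]
Also $\|u(t)\|_{L^6(B)}^3\lesssim E_Q^{3/2}\lesssim E_Q^{1/2}$. The Cauchy--Schwarz inequality now gives
\[
\iint_Q\left(|u|^3e^{1/2}+u^6\right)\lesssim E_Q\sum_k\Delta_{Q,k}+\frac RLE_Q^2.
\]
There are $O(R/L)$ intervals $I$. By \eqref{cubes}, the sum over $Q$ is $O(L+R^2/L^2)=O(R^{2/3})$.
\end{proof}

\section{Kernel estimates for free Coulomb waves}

\subsection{The spectral measure}

For $\omega>0$ let $\psi_\omega(r)=F_0(\eta,\omega r)$ be the regular Coulomb wave function, with $\eta=1/(2\omega)$. By \cite[\S33.2]{DLMF}, it is the solution of $-\psi''+\psi/r=\omega^2\psi$ that vanishes at $0$ and satisfies
\begin{equation}\label{asym}
\psi_\omega(r)=\sin\big(\omega r-\eta\log(2\omega r)+\arg\Gamma(1+i\eta)\big)+o(1),\qquad r\to\infty.
\end{equation}
For $x,y\in\Rm^3$ put
\[
\ell=|x|+|y|,\qquad z=|x-y|,\qquad\rho=\frac{\ell+z}2,\qquad\rho'=\frac{\ell-z}2.
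\]
The formula of Hostler and Pratt \cite{HP,Hos} states that the resolvent kernel of $\bH$ is
\[
-\frac1{4\pi z}(\partial_\rho-\partial_{\rho'})\mathcal G(\rho,\rho').
\]
Here $\mathcal G$ is the Dirichlet resolvent kernel of $-\partial_r^2+1/r$ on $(0,\infty)$ at the same spectral parameter. At $\omega^2+i0$ the imaginary part of $\mathcal G$ is $\omega^{-1}\Psi$, where
\[
\Psi(\omega,\ell,z)=\psi_\omega(\rho)\psi_\omega(\rho').
\]
By Stone's formula, for $f\in C_c^\infty(0,\infty)$,
\begin{equation}\label{spec}
f(\sqrt\bH)(x,y)=-\frac1{\pi^2z}\int_0^\infty f(\omega)\,\partial_z\Psi\dd\omega.
\end{equation}
On radial functions, $f(\sqrt\bH)$ acts through the kernel
\begin{equation}\label{specrad}
\frac1{2\pi^2|x||y|}\int_0^\infty f(\omega)\psi_\omega(|x|)\psi_\omega(|y|)\dd\omega.
\end{equation}

We only need $\psi_\omega$ far from its turning point. Let $\kappa=(\omega^2-1/r)^{1/2}$ and $\Phi(r)=\int_{\omega^{-2}}^r\kappa$. With $X=\omega^2r$, integration gives
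\begin{equation}\label{phase}
\omega r-\Phi(r)=\omega^{-1}\big(\tfrac12\log X+g_0(X)\big),
\end{equation}
where $g_0(X)=X-\sqrt{X(X-1)}+\log(1+\sqrt{1-1/X})$. The function $g_0$ is holomorphic at infinity, and $g_0(\infty)=\frac12+\log2$.

\begin{lemma}\label{wkb}
If $r\ge1$ and $\omega^2r$ exceeds a large absolute constant, then
\[
\psi_\omega(r)=\operatorname{Im}\big(\mathcal A(r,\omega)e^{i\Phi(r)}\big),\qquad|\partial_r^i\partial_\omega^j\mathcal A|\lesssim_{i,j}r^{-i}\omega^{-j}.
\]
\end{lemma}
\begin{proof}
We use the Liouville--Green method \cite[Chapter 6]{Olver}. Fix $(r_0,\omega_0)$ in the stated range, and consider complex $r,\omega$ with $\operatorname{Re}r>r_0/2$ and $|\omega-\omega_0|<\omega_0/10$. The function $\kappa^{-1/2}e^{i\Phi}h$ solves the differential equation if
\[
h(r)=1+\int_r^\infty\frac{1-e^{2i(\Phi(s)-\Phi(r))}}{2i}\,\kappa^{-1/2}(\kappa^{-1/2})''(s)\,h(s)\dd s,
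\]
where we integrate along the ray $r+e^{i\pi/4}\Rm^+$. Since $|\arg\kappa|<\pi/4$, the exponential has modulus at most one on this ray.

The kernel is $O(\omega_0^{-3}|s|^{-3})$, and its integral is $O(\omega_0^{-3}r_0^{-2})=O(1)$. Volterra iteration gives a bounded holomorphic solution $h$, with $h\to1$ as $r\to+\infty$. Cauchy's inequalities give the symbol bounds for $(\omega/\kappa)^{1/2}h$.

Comparing \eqref{asym} with \eqref{phase}, we may take
\[
\mathcal A=e^{i\delta}(\omega/\kappa)^{1/2}h,\qquad\delta=\arg\Gamma(1+i\eta)-\eta\log\eta+\eta.
\]
The derivatives $(\eta\partial_\eta)^j\delta$ are bounded. This is clear for $\eta\le1$ and follows from Stirling's formula for $\eta\ge1$.
\end{proof}

\subsection{Pointwise bounds}

For $\xi>0$ and $N\ge1$ define
\[
m(s)=\langle\xi s\rangle^{-1/2}\langle\xi s/N\rangle^{-1},\qquad\text{so that}\quad\int_\Rm\xi\,m(s)\dd s\lesssim N^{1/2}.
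\]

\begin{lemma}\label{osc}
Let $\rho\ge\rho'\ge1$, let $\xi^2\rho'$ exceed a large absolute constant, and let $N\ge1+\xi^{-1}\log\ell$ and $\tau\ge0$. Let $\Psi^{(j)}$ be a derivative of $\Psi$ of order $j\le3$ in $(\ell,z)$. For $b$ in a bounded subset of $C_c^\infty(1/2,2)$, put
\[
J=\int b(\omega/\xi)e^{\pm i\tau\omega}\Psi^{(j)}\dd\omega.
\]
\begin{itemize}
\item[(i)] We have $|J|\lesssim\xi^{j+1}\big(m(\tau-z)+m(\tau-\ell)\big)$.
\item[(ii)] If $2z\le\tau\le\ell/2$, then $|J|\lesssim\xi^{j+1}\langle\xi\tau\rangle^{-3}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Phi_\pm=\Phi(\rho)\pm\Phi(\rho')$, $\ell_+=\ell$ and $\ell_-=z$. By Lemma \ref{wkb} and the bound $1/\rho'\le\xi$, the function $\Psi^{(j)}$ is a sum of terms $e^{-i\Phi_\pm}$ and their conjugates, multiplied by symbols in $\omega$ of size $\xi^j$.

Put $\varphi_\pm=\omega\ell_\pm-\Phi_\pm$, $\Lambda_-=\log(\rho/\rho')$ and $\Lambda_+=\log(\xi^2\rho)$. For $\xi/2\le\omega\le2\xi$ we claim that
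\[
|\partial_\omega^i\varphi_\pm|\lesssim_i\Lambda_\pm\xi^{-1-i},\qquad\partial_\omega^2\varphi_\pm\gtrsim\Lambda_\pm\xi^{-3}.
\]
For the minus sign, use $\varphi_-=\int_{\rho'}^\rho\frac{{\rm d}r}{r(\omega+\kappa)}$ and $\partial_\omega^2\varphi_-=\int_{\rho'}^\rho\frac{{\rm d}r}{r\kappa^3}$. For the plus sign, use \eqref{phase}; in particular it gives
\[
\partial_\omega^2\varphi_+=\omega^{-3}\big(\log(\omega^2\rho)+\log(\omega^2\rho')+O(1)\big).
\]
Note also that $\mu_\pm:=1+\Lambda_\pm/\xi\lesssim N$.

(i) Up to conjugation, the total phase is $s\omega+\varphi_\pm$, where $s$ is $\tau-\ell_\pm$ or $-\tau-\ell_\pm$. If $\xi|s|\ge C\mu_\pm$, two integrations by parts bound the integral by $\xi^{j+1}\langle\xi s\rangle^{-2}$. Otherwise van der Corput's lemma \cite[Chapter VIII]{Stein} and the trivial estimate bound it by $\xi^{j+1}\mu_\pm^{-1/2}$. Both bounds are $O(\xi^{j+1}m(s))$, and $|s|\ge|\tau-\ell_\pm|$.

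(ii) We have $\partial_\omega\Phi(r)=\int_{\omega^{-2}}^r\omega/\kappa$. Therefore
\[
0\le\partial_\omega\Phi_-\le\tfrac32z\le\tfrac34\tau,\qquad\partial_\omega\Phi_+\ge\tfrac34\ell\ge\tfrac32\tau.
\]
The derivative of the total phase thus has modulus $\gtrsim\tau+\ell_\pm$. Since $|\partial_\omega^i\Phi_\pm|\lesssim\ell_\pm\xi^{1-i}$, three integrations by parts finish the proof.
\end{proof}

From now on $K$ is a fixed large constant, and $q$ is smooth with $q=0$ on $[0,K]$ and $q=1$ on $[2K,\infty)$. Put $\bP(t)=q(t\bH)$. For $t\ge t'\ge8$ and $\tau=t-t'$, let $\cK_\xi(t,x;t',y)$ be the kernel of
\[
\zeta(\sqrt\bH/\xi)\,\bH^{-1}\bP(t)\bP(t')\cos(\tau\sqrt\bH).
\]
Let $\cK_\xi^{\rm rad}$ be the corresponding kernel \eqref{specrad}. Both vanish unless $\xi^2t'\ge K/4$. Let $\fs$ be the smallest of the absolute values of the five numbers
\begin{equation}\label{five}
\tau-|x-y|,\qquad\tau\pm|x|\pm|y|.
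\end{equation}

\begin{proposition}\label{kernel}
Let $N\ge1+\xi^{-1}\log(4t)$, and let $\partial$ denote the gradient in $(t,x,t',y)$.
\begin{itemize}
\item[(i)] If $x/t$ and $y/t'$ lie in one ball of radius $1/10$ centred on the unit sphere, then
\[
|\cK_\xi|+\xi^{-1}|\partial\cK_\xi|\lesssim\frac{\xi}{1+\xi\tau}\,m(\fs).
\]
\item[(ii)] If $x\in A(t)$ and $y\in A(t')$, then
\[
|\cK_\xi^{\rm rad}|+\xi^{-1}|\partial\cK_\xi^{\rm rad}|\lesssim\frac{m(\fs)}{\xi tt'}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
The multiplier has the form $\xi^{-2}b(\omega/\xi)\cos(\tau\omega)$, with $b$, $t\partial_tb$ and $t'\partial_{t'}b$ bounded in $C_c^\infty(1/2,2)$. Also $1/t'\lesssim\xi$. Part (ii) now follows from Lemma \ref{osc}(i), applied with $\{\rho,\rho'\}=\{|x|,|y|\}$.

In part (i) we have $x\cdot y\ge0$. Since $2\rho\rho'=|x||y|+x\cdot y$ and $\rho\le2\max(|x|,|y|)$, it follows that
\[
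\rho'\ge\tfrac14\min(|x|,|y|)\ge t'/5.
\]
So Lemma \ref{osc} applies if $K$ is large. If $z\ge\max(\tau/2,1/\xi)$, then $1/z\lesssim\xi/(1+\xi\tau)$, and the claim follows from \eqref{spec} and Lemma \ref{osc}(i).

Suppose that $z<\max(\tau/2,1/\xi)$. As $\Psi$ is even in $z$,
\[
z^{-1}\partial_z\Psi=\int_0^1(\partial_z^2\Psi)(\omega,\ell,\lambda z)\dd\lambda.
\]
We claim that the left side in (i) is $O(\xi\langle\xi\tau\rangle^{-3})$. This suffices, because $\langle\xi\tau\rangle^{-2}\lesssim m(\tau-z)$ here. If $\xi\tau\le2$, the claim follows from Lemma \ref{osc}(i). If $\xi\tau>2$, then $z<\tau/2$ and
\[
\tau\le|x|-|y|+\tfrac1{10}(t+t')\le\tfrac12\tau+\tfrac19\ell.
\]
Thus $\tau\le\ell/2$, and Lemma \ref{osc}(ii) applies.
\end{proof}

\section{Abstract scattering theory}

In this section $u$ is a solution as in Theorem \ref{main} or Theorem \ref{rad}. For $\chi\in C_c^\infty(\{1/2<|y|<2\})$, let $\bX,\cQ,\cR$ be associated with $\fa=t\chi(x/t)$. By \eqref{hess},
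\begin{equation}\label{Rbound}
|\cR(t;\vec v,\vec\psi)|\lesssim t^{-1}\gamma(t;\vec v)\gamma(t;\vec\psi).
\end{equation}
Define
\[
g=\bX\Big(\sum_{R\ge16}\zeta(t/R)F\Big),\qquad n(t)=\|\fa_tF(t)\|_{\mathcal H^{-1}}.
\]
Thus $g=0$ for $t\le8$ and $g=\bX F$ for $t\ge16$. For $R_1\ge2R_0\ge32$ put
\begin{align*}
w(t,t')&=\big(1-\Theta(t/R_1)\big)\big(\Theta(t/R_0)-\Theta(t'/R_0)\big)_+,\\
\mathcal I(R_0,R_1)&=\iint w(t,t')\big\langle\bH^{-1}\bP(t)\bP(t')\cos\big((t-t')\sqrt\bH\big)g(t'),g(t)\big\rangle_{L^2}\dd t'\dd t.
\end{align*}

\begin{proposition}\label{criterion}
Suppose that $\sum_{i=1}^J\chi_i=1$ near the unit sphere, and that each $\chi=\chi_i$ satisfies:
\begin{itemize}
\item[(a)] $\int_1^\infty n(t)^2\dd t/t<\infty$;
\item[(b)] $g\in L^1_{\rm loc}L^{6/5}$ and $\int\|g(t)\|_{L^1}\dd t/t<\infty$;
\item[(c)] $\lim_{R_0\to\infty}\sup_{R_1\ge2R_0}|\mathcal I(R_0,R_1)|=0$.
\end{itemize}
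Then $W(t)=\bS(-t)\vec u(t)$ converges in $\cE$ as $t\to+\infty$, and the limit satisfies $\|W^\infty\|^2=2E$.
\end{proposition}

We first control the low frequencies removed by $\bP(t)$. Write $\widetilde\bP(t)=t\bP'(t)$.

\begin{lemma}\label{low}
\begin{itemize}
\item[(i)] Every free Coulomb wave satisfies
\[
\int_1^\infty\Big(\gamma(t;\bP(t)\vec\phi(t))^2+\|\widetilde\bP(t)\vec\phi(t)\|^2\Big)\frac{{\rm d}t}t\lesssim\|\vec\phi(0)\|^2.
\]
\item[(ii)] If $\vec\psi\in\cE$ has spectral support in $\{t\bH\le2K\}$, then
\[
|\cQ(t;\vec v,\vec\psi)|\lesssim\gamma(t;\vec v)\|\vec\psi\|\qquad\text{for all }\vec v\in\cE.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Since $-\Delta V\ge0$, expanding the square gives
\[
\|\bH f\|_{L^2}^2\ge\int\left(|\nabla^2f|^2+2V|\nabla f|^2+V^2f^2\right)\dd x.
\]
Together with the definition of $\mathcal H^1$, this implies
\begin{equation}\label{H2}
t^{-1}\gamma(t;\vec\psi)^2+\|\nabla^2\psi_0\|_{L^2}^2+\|\nabla\psi_1\|_{L^2}^2\lesssim\|\bH^{1/2}\vec\psi\|^2.
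\end{equation}

(i) By the spectral theorem, both
\[
\int_0^\infty\|\bH^{1/2}(1-\bP(t))\vec\phi\|^2\dd t\qquad\text{and}\qquad\int_0^\infty\|\widetilde\bP(t)\vec\phi\|^2\frac{{\rm d}t}t
\]
are constant multiples of $\|\vec\phi(0)\|^2$. Write $\bP=1-(1-\bP)$, and use Lemma \ref{mor} and \eqref{H2}.

(ii) On $A(t)$ substitute $v_1=t|x|^{-2}x\cdot(\bB\vec v-\nabla v_0)$. Then $\cQ$ becomes a sum of terms $t^{-\lambda}\int c(x/t)f_1f_2\dd x$ with $\lambda\ge0$ and $c\in C_c^\infty(\{1/2<|y|<2\})$. Here $f_1$ is a component of $\bB\vec v$, $t^{-1/2}v_0$ or $\nabla v_0$, and $f_2$ is a component of $\psi_1$, $\nabla\psi_0$ or $t^{-1/2}\psi_0$.

The first two choices of $f_1$ are handled by the Cauchy--Schwarz inequality. For the third, integrate by parts. Then use $\|v_0\|_{L^2(A(t))}\le t^{1/2}\gamma(t;\vec v)$ and the bound $\|\nabla f_2\|_{L^2}\lesssim t^{-1/2}\|\vec\psi\|$, which follows from \eqref{H2}.
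\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
\emph{Step 1: a Duhamel formula.} Fix $\chi=\chi_i$. Define a bounded function $W_i(t)\in\cE$ by requiring
\[
\langle W_i(t),\vec\phi(0)\rangle=\cQ(t;\vec u(t),\bP(t)\vec\phi(t))
\]
for every free Coulomb wave $\phi$. For fixed $s$, the function $\bP(s)\phi$ is again a free wave. By Lemma \ref{identity}, the derivative of the right side is
\[
-\int F\,\bX(\bP(t)\phi)\dd x+\frac1t\int\fa_tF\,\widetilde\bP(t)\phi\dd x+\cR(t;\vec u,\bP(t)\vec\phi)+\frac1t\cQ(t;\vec u,\widetilde\bP(t)\vec\phi).
\]
In the first term $\bX$ also differentiates $\bP(t)$, and the second term compensates for this. By \eqref{Rbound} and Lemma \ref{low}, the integral of the last three terms over $[T_1,T_2]$ is at most
\[
C\Big(\int_{T_1}^{T_2}\big(n(t)^2+\gamma(t;\vec u)^2\big)\frac{{\rm d}t}t\Big)^{1/2}\|\vec\phi(0)\|.
\]
This tends to zero as $T_1\to\infty$, uniformly for $\|\vec\phi(0)\|\le1$, by (a) and Lemma \ref{mor}. Integrating the first term by parts, we obtain for $T\ge16$
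\[
W_i(T)=W^{\rm c}(T)+D(T)+W^{\rm b}(T).
\]
Here $W^{\rm c}(T)$ converges in $\cE$, and
\begin{align*}
D(T)&=\int_0^T\bS(-t)\big(\bH^{-1}\bP(t)g(t),0\big)\dd t,\\
\langle W^{\rm b}(T),\vec\phi(0)\rangle&=-\int\fa_tF\,\bP(T)\phi\dd x\Big|_{t=T}.
\end{align*}
The integral defining $D$ exists by (b), because $L^{6/5}\subset\mathcal H^{-1}$. Since $\|W^{\rm b}(T)\|\lesssim n(T)$, the term $W^{\rm b}$ tends to zero in the mean.

\emph{Step 2: weak convergence.} Let $\mathcal D$ be the class of free waves that involve finitely many spherical harmonics and have spectral support in a compact subset of $(0,\infty)$. Their data are dense in $\cE$. For $\phi\in\mathcal D$ we have $\bP(t)\phi=\phi$ for large $t$. Moreover $\phi(t)$ is bounded in $H^1$, so the one-dimensional Sobolev inequality, applied to each harmonic, gives $|\phi|\lesssim_\phi1/|x|$.

By (b), $\langle D(T),\vec\phi(0)\rangle=\int_0^T\int g\,\bP(t)\phi\dd x\dd t$ converges. Interpolating between $L^2$ and $L^{p+1}$ gives $\int_{A(T)}|F|\dd x\lesssim T^{1/(p-1)}$. Hence $\langle W^{\rm b}(T),\vec\phi(0)\rangle\to0$. So the bounded function $W_i$ has a weak limit $W_i^\infty$, and
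\[
\bM_RD\rightharpoonup D^\infty:=W_i^\infty-\lim_{T\to\infty}W^{\rm c}(T)\qquad\text{as }R\to\infty.
\]

\emph{Step 3: the double Duhamel argument.} Write $\langle D(T')-D(T),D(T)\rangle$ as an integral over $t'<T<t<T'$. Average $T$ with $\bM_{R_0}$ and $T'$ with $\bM_{R_1}$. This produces the weight $w$, and so
\[
\mathcal I(R_0,R_1)=\langle\bM_{R_1}D,\bM_{R_0}D\rangle-\bM_{R_0}\|D\|^2.
\]
Let $R_1\to\infty$ and then $R_0\to\infty$. By (c), $\bM_R\|D\|^2\to\|D^\infty\|^2$. It follows that $\bM_R\|D-D^\infty\|^2\to0$. Therefore $W_i\to W_i^\infty$ in the mean.

\emph{Step 4: conclusion.} Now let $\cQ$ be associated with $\sum_i\chi_i$. For some $\varepsilon>0$, its integrand agrees with that of the inner product of $\cE$ outside $\Omega(t)=\{x:||x|-t|\ge\varepsilon t\}$. We have
\[
\Big\langle W(t)-\sum_iW_i(t),\vec\phi(0)\Big\rangle=\big[\langle\vec u,\vec\phi\rangle-\cQ(t;\vec u,\vec\phi)\big]+\cQ(t;\vec u,(1-\bP(t))\vec\phi).
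\]
The bracket is bounded by a constant times the product of the energy norms of $u$ and $\phi$ on $\Omega(t)$. For $\phi\in\mathcal D$ the whole right side therefore tends to zero. Thus $W(t)\rightharpoonup W^\infty:=\sum_iW_i^\infty$.

Taking instead the supremum over $\|\vec\phi(0)\|\le1$ and using Lemma \ref{low}(ii), we get
\[
\Big\|W(t)-\sum_iW_i(t)\Big\|^2\lesssim\int_{\Omega(t)}e\dd x+\gamma(t;\vec u)^2.
\]
By Lemma \ref{mor} and finite speed of propagation, the averages $\bM_R$ of the right side tend to zero, and so do those of $\int G\dd x$. Hence there are times $T_n\to\infty$ with $W(T_n)\to W^\infty$ in norm and $\int G(T_n)\dd x\to0$.

Since $\|W(t)\|^2=2E-2\int G\dd x$, we conclude that $\|W^\infty\|^2=2E\ge\|W(t)\|^2$ for all $t$. Together with weak convergence, this gives convergence in norm.
\end{proof}

\section{Scattering in the defocusing case}

\subsection{A bilinear estimate}

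Let $F_R=\zeta(t/R)F$. Then $\mathcal I(R_0,R_1)=\sum_{R,R'\ge16}\sum_\xi\mathcal I_{R,R',\xi}$, where
\[
\mathcal I_{R,R',\xi}=\iint\!\!\iint w\,\cK_\xi\;(\bX F_R)(t,x)\,(\bX F_{R'})(t',y)\dd y\dd t'\dd x\dd t.
\]
The sum in $\xi$ converges once we know that $\bX F_R\in L^1L^{6/5}$. A term vanishes unless
\begin{equation}\label{ranges}
R\gtrsim R_0,\qquad R'\lesssim R,\qquad\xi\gtrsim(R')^{-1/2}.
\end{equation}
In Proposition \ref{kernel} we may therefore take $N=CR^{1/2}\log R$.

The weight $w$ is Lipschitz and vanishes unless $t'<t$ and $t'\le2R_0$. Uniformly in $R_0$ and $R_1$,
\begin{equation}\label{weight}
0\le w\lesssim\tau/t,\qquad|\partial w|\lesssim1/t'.
\end{equation}

Let $U\subset\{1/2<|y|<2\}$ be an open set containing $\operatorname{supp}\chi$. We say that a function $f(t,x)$ has \emph{size} $(Z,Y)$ if
\[
\|\bX f\|_{L^1}\le Z,\qquad\iint_{x/t\in U}h(t\pm|x-x_0|)|f|\dd x\dd t\le Y\|h\|_{L^1}
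\]
for all $x_0\in\Rm^3$ and all $h\ge0$.

\begin{lemma}\label{bil}
Let $f_1,f_2\in W^{1,1}_{\rm loc}$ be supported where $t\simeq R$ and $t'\simeq R'$, with sizes $(Z_1,Y_1)$ and $(Z_2,Y_2)$. Assume \eqref{ranges}. Let $k(t,x;t',y)$ be Lipschitz, with
\[
|k|+\xi^{-1}|\partial k|\le M\,m(\fs)
\]
at these times whenever $x/t,\,y/t'\in U$. Then for $1/2\le\nu\le3/4$,
\[
\Big|\iint\!\!\iint k\;\bX f_1\,\bX f_2\Big|\lesssim MN^{3/2-2\nu}(Z_1Z_2)^\nu(Y_1Y_2)^{1-\nu}.
\]
\end{lemma}
\begin{proof}
Call the left side $I$. When one of the two space-time points is fixed, each of the five functions \eqref{five} has the form $\pm(t\pm|x-x_0|)+{\rm const}$ in the other point. Move $\bX$ from $f_2$ to $k$. Since $1/t'\lesssim\xi$, we have $|\bX k|\lesssim M\xi\,m(\fs)$. The definition of size gives
\begin{equation}\label{B}
I\lesssim MZ_1Y_2N^{1/2}.
\end{equation}

Next let $\beta\ge1$, and split $k$ by means of the factor $\Theta(\xi\fs/\beta^2)$. The part $k\Theta$ is $O(M/\beta)$, so it contributes $O(MZ_1Z_2/\beta)$. In the part $k(1-\Theta)$ we integrate by parts as before. Since
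\[
\int_{\xi|s|\le2\beta^2}\xi\,m(s)\dd s\lesssim\beta,
\]
this part contributes $O(MZ_1Y_2\beta)$. If $Z_2\ge Y_2$, choose $\beta=(Z_2/Y_2)^{1/2}$. Otherwise use the trivial bound $I\le MZ_1Z_2$. In either case
\begin{equation}\label{A}
I\lesssim MZ_1(Z_2Y_2)^{1/2}.
\end{equation}

Both estimates also hold with the indices $1$ and $2$ exchanged. The geometric mean of the two versions of \eqref{B} is the claim for $\nu=1/2$, and that of \eqref{A} is the claim for $\nu=3/4$. The other values of $\nu$ follow by a further geometric mean.
\end{proof}

\subsection{The non-radial case}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\chi_1,\dots,\chi_J$ with sum $1$ near the unit sphere, each supported in an open ball $U$ of radius $1/10$ centred on that sphere. We check the conditions of Proposition \ref{criterion} for one of them.

\emph{Condition (a).} On $A(t)$ we have $|u|\lesssim t^{1/2}e^{1/2}$, so $\int_{A(t)}u^4\lesssim t^{1/2}H(t)$. Let $r=6p/5\in[4,6]$. Interpolation between $L^4$ and $L^6$ gives $\int_{A(t)}|u|^r\lesssim t^{(6-r)/4}H(t)$. Since $H\lesssim1$,
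\[
n(t)^2\lesssim\|F\|_{L^{6/5}(A(t))}^2=\Big(\int_{A(t)}|u|^r\Big)^{5/3}\lesssim t^{(5-p)/2}H(t).
\]
By Proposition \ref{IM},
\[
\int_R^{2R}n(t)^2\frac{{\rm d}t}t\lesssim R^{(5-p)/2-1/3}.
\]
This is summable over $R$ because $p>13/3$.

\emph{Condition (b).} We have $|\bX F_R|\lesssim|u|^{p-1}e^{1/2}$ and $|u|^{p-1}\le u^2+u^4$. H\"older's inequality and \eqref{str} give
\begin{equation}\label{crude}
\|\bX F_R\|_{L^1L^{6/5}}\lesssim R.
\end{equation}
Decompose by amplitude: $F_R=\sum_\alpha F_{R,\alpha}$, where $F_{R,\alpha}=\zeta(|u|/\alpha)F_R$. Then $|\bX F_{R,\alpha}|\lesssim\alpha^{p-1}e^{1/2}\mathbf 1_{|u|\simeq\alpha}$. So $F_{R,\alpha}$ has size $(Z_{R,\alpha},Y_{R,\alpha})$, with
\[
Z_{R,\alpha}=C\min\{R^{2/3}\alpha^{p-4},\,R\alpha^{p-6}\},\qquad Y_{R,\alpha}=C\min\{\alpha^{-1},\,R\alpha^{p-2}\}.
\]
The two bounds in $Z_{R,\alpha}$ come from Proposition \ref{IM} and from the $L^5L^{10}$ bound in \eqref{str}. The two bounds in $Y_{R,\alpha}$ come from the terms $G$ and $Vu^2$ in Lemma \ref{flux}. Summing over $\alpha$ gives
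\begin{equation}\label{L1}
\|\bX F_R\|_{L^1}\lesssim R^{2/3+(p-4)/6}\le R^{5/6}.
\end{equation}
This proves (b).

\emph{Condition (c).} Since $\xi t'\gtrsim1$, we have $t'(1+\xi\tau)\gtrsim t$. Proposition \ref{kernel}(i) and \eqref{weight} then show that $k=w\cK_\xi$ satisfies the hypothesis of Lemma \ref{bil} with $M=C/R$. Choose
\[
\nu=\frac1{p-3}\in\Big[\frac12,\frac34\Big).
\]
Then $\nu(p-4)=1-\nu$, and so $Z_{R,\alpha}^\nu Y_{R,\alpha}^{1-\nu}\lesssim R^{2\nu/3}$ for every $\alpha$. For $\alpha\le R^{-1}$ and for $\alpha\ge R$, the second entries of the minima improve this by a geometrically decaying factor. Therefore
\[
\sum_\alpha Z_{R,\alpha}^\nu Y_{R,\alpha}^{1-\nu}\lesssim R^{2\nu/3}\log R.
\]
Apply Lemma \ref{bil} to each pair $F_{R,\alpha}$, $F_{R',\alpha'}$ and sum. We obtain
\[
|\mathcal I_{R,R',\xi}|\lesssim R^{-1}R^{3/4-\nu}R^{4\nu/3}\log^3R=R^{-\theta}\log^3R,\qquad\theta=\frac14-\frac\nu3>0.
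\]
We use this for the $O(\log R)$ relevant frequencies $\xi\le R^{14}$.

For $\xi>R^{14}$, fix $t,x,t'$. The set $\{y:|y|\lesssim R,\ \fs\le s\}$ has measure $O(R^2s)$, so
\[
\|m(\fs)\|_{L^6_y(|y|\lesssim R)}\lesssim(R^2/\xi)^{1/6}.
\]
By H\"older's inequality, \eqref{crude} and \eqref{L1}, we get $|\mathcal I_{R,R',\xi}|\lesssim R^{4/3}\xi^{-1/6}$. The sum of these terms over $\xi>R^{14}$ is $O(R^{-1})$.

There are $O(\log R)$ choices of $R'$. Hence
\[
|\mathcal I(R_0,R_1)|\lesssim\sum_{R\gtrsim R_0}R^{-\theta}\log^5R,
\]
which proves (c). Proposition \ref{criterion} now gives \eqref{scat}, with $\vec u^{\,+}(t)=\bS(t)W^\infty$.
\end{proof}

\subsection{The radial case}

\begin{proof}[Proof of Theorem \ref{rad}]
Take a single radial $\chi$ equal to $1$ near the unit sphere, and let $U=\{1/2<|y|<2\}$. On $A(t)$ we have $|u|\lesssim t^{-3/4}$ by \eqref{radsob}, and $\|u\|_{L^2(A(t))}\lesssim t^{1/2}$. Thus
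\[
n(t)\lesssim t^{1/2}\|F\|_{L^2(A(t))}\lesssim t^{1-3(p-1)/4},
\]
which gives (a).

On $A(t)$ we also have $|\bX F_R|\lesssim R^{-3(p-2)/4}|u|e^{1/2}$ and $|F_R|\lesssim R^{1-3(p-2)/4}Vu^2$. By the Cauchy--Schwarz inequality and Lemma \ref{flux}, $F_R$ has size
\[
Z_R=CR^{3-3p/4},\qquad Y_R=CR^{5/2-3p/4}.
\]
The function $g$ lies in $L^\infty_{\rm loc}L^2$ and is supported where $x\in A(t)$, and $\sum_RZ_R/R<\infty$ since $p>8/3$. This gives (b).

Because $\bX F_R$ is radial, we may replace $\cK_\xi$ by $\cK_\xi^{\rm rad}$ in $\mathcal I_{R,R',\xi}$. By Proposition \ref{kernel}(ii) and \eqref{weight}, Lemma \ref{bil} applies with $M=C/(\xi RR')$. Taking $\nu=3/4$ gives
\[
|\mathcal I_{R,R',\xi}|\lesssim\xi^{-1}(RR')^{15/8-3p/4}.
\]
By \eqref{ranges}, $\sum_\xi\xi^{-1}\lesssim(R')^{1/2}\lesssim(RR')^{1/4}$. Since $p>17/6$,
\[
|\mathcal I(R_0,R_1)|\lesssim\sum_{R\gtrsim R_0}\ \sum_{R'\ge16}(RR')^{17/8-3p/4}\lesssim R_0^{17/8-3p/4}\longrightarrow0.
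\]
This proves (c), and Proposition \ref{criterion} completes the proof.
\end{proof}

\end{document}
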